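\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hd}{\mathcal H^d}
\newcommand{\bs}{\setminus}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{pro}[equation]{Proposition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{cor}[equation]{Corollary}

\title{A short proof that limits of topological minimal sets\\ are topologically minimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Liang's theorem that topological minimality, with a finitely generated coefficient group, is preserved by local Hausdorff limits. We join a competitor for the limit to the approximating sets by a solid plug, which makes the homological condition easy to check. One explicit map, built from a staircase function of one variable, then collapses the plug to a null set.
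\end{abstract}

\section{Introduction}

Compactness arguments for a variational problem rely on knowing that limits of minimizers are minimizers. The basic example is the study of a set $E$ near a point $x$ through its blow-up limits, that is, the limits of $r^{-1}(E-x)$ along sequences $r\to0$.

The minimal sets of Almgren \cite{Al} are the closed sets whose $d$-dimensional measure cannot be lowered by a compactly supported Lipschitz deformation. For these the limit theorem is due to David \cite{D03}. Liang \cite{L13} introduced a larger class of competitors, and hence a stronger notion, topological minimality. A set may now be changed at will inside a ball, provided that every $(n-d-1)$-cycle outside the ball that was nontrivial in the homology of the complement remains so. In codimension one this is the separation condition for the Mumford--Shah minimal sets of \cite{D09}. The corresponding limit theorem is the main result of \cite{L14}.

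\begin{thm}[Liang]
For a finitely generated coefficient group, a local Hausdorff limit of reduced topological minimal sets is a reduced topological minimal set.
\end{thm}

The full statement is Theorem \ref{main}. The only earlier proof known to us is that of \cite{L14}, and our purpose is to give a simpler one.

Here is the idea. Let $E_k\to E$, and let $F$ be a competitor for $E$. As in \cite{L14}, we build a competitor for $E_k$ from the part of $F$ inside a region $D$ and the part of $E_k$ outside it. The two parts do not match near $E\cap\partial D$, and the repair must be both small in measure and topologically tight. In \cite{L14} both parts are pushed onto a dyadic grid by iterated radial projections, and a piece of the $d$-skeleton is added. One must then estimate the measure of this piece, and compute the homology of its complement.

We meet the two requirements one after the other. First we add a whole \emph{solid} neighbourhood $N$ of $E\cap\partial D$, although its measure is infinite. A chain that avoids $N$ can cross $\partial D$ only within a fixed polyhedron that misses $E$, and this gives a competitor almost at once (Section \ref{glue}). Then we collapse $N$ to dimension $d-1$ by a map that does not depend on $k$ (Lemma \ref{collapse}). No measure is left on the plug, and no skeleton enters the topological argument.

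Several ideas are borrowed. Cutting a chain along $\partial D$, and using finite generation to select finitely many fillings that $E_k$ eventually avoids, both come from \cite{L14}. Mapping into a skeleton and choosing the map by averaging go back to Federer and Fleming \cite{FF}; see \cite{W} for averaging over translations, and \cite{DS,FK} for deformations of sets. Lemma \ref{collapse} is a statement of this kind, though its proof uses no radial projection and no induction on faces. Weak limits of Hausdorff measures are used as in \cite{DGM,DDG}.

From the theory of minimal sets the proof quotes two results, both also quoted in \cite{L14}: Ahlfors regularity and lower semicontinuity for Almgren minimal sets. It uses no result of \cite{L13} or \cite{L14}.

\section{Preliminaries}

\subsection{Notation}

We fix integers $1\le d<n$, an open set $U\subset\R^n$ and an abelian group $G$, and we put $q=n-d-1$. Chains are singular chains with coefficients in $G$. A cycle \emph{bounds in} $X$ if it is the boundary of a chain supported in $X$.

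Balls are open unless we say otherwise, and $V\Subset U$ means that $\overline V$ is a compact subset of $U$. Closed subsets of $U$ are understood to be relatively closed. We write $A^\circ$ for the interior of $A$, and $\Hd|_A$ for Hausdorff measure restricted to $A$. A closed set $E\subset U$ is \emph{reduced} if $\Hd(E\cap B(x,r))>0$ for all $x\in E$ and $r>0$.

Closed sets $E_k\subset U$ \emph{converge} to a closed set $E\subset U$ if, for every compact $L\subset U$,
\[
\sup_{x\in E_k\cap L}\dist(x,E)+\sup_{x\in E\cap L}\dist(x,E_k)\longrightarrow0,
\]
where $\sup\emptyset=0$. In particular, a compact subset of $U\bs E$ misses $E_k$ for large $k$.

\subsection{Competitors and minimal sets}

\begin{defn}
Let $E,F\subset U$ be closed, and let $B\Subset U$ be a ball. We call $F$ a \emph{competitor for $E$ in $B$} if $F\bs B=E\bs B$, and every $q$-cycle in $U\bs(B\cup E)$ that bounds in $U\bs F$ also bounds in $U\bs E$.

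The set $E$ is \emph{$G$-topologically minimal} of dimension $d$ in $U$ if $\Hd|_E$ is locally finite in $U$ and, for all such $B$ and $F$, we have $\Hd(E\bs F)\le\Hd(F\bs E)$, or equivalently $\Hd(E\cap B)\le\Hd(F\cap B)$.
\end{defn}

This is the notion of \cite{L14}. Using closed balls or simplicial cycles changes nothing: the ball may always be enlarged slightly, and a singular cycle in an open set is homologous there to a simplicial one.

A \emph{deformation} in a ball $\Omega$ is a continuous map $\varphi:\R^n\to\R^n$ that sends some closed ball $Q\subset\Omega$ into itself and is the identity outside $Q$. The next fact is essentially \cite[Proposition 3.7]{L13}, where it is proved by transversality. We prove it with the classical transfer map instead.

\begin{pro}\label{deform}
If $F$ is a competitor for $E$ in a ball $\Omega\Subset U$, and $\varphi$ is a deformation in $\Omega$, then $\varphi(F)$ is a competitor for $E$ in $\Omega$.
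\end{pro}

\begin{proof}
The map $\varphi:U\to U$ is proper, so $\varphi(F)$ is closed. Also $\varphi(F)\bs Q=F\bs Q$. Consider the open sets
\[
O=U\bs\varphi(F),\qquad O'=\varphi^{-1}(O)\subset U\bs F,\qquad O_0=U\bs(F\cup Q)\subset O\cap O'.
\]
The map $\varphi:O'\to O$ is proper, $\varphi^{-1}(O_0)=O_0$, and $\varphi$ is the identity on $O_0$. So in compactly supported cohomology, $\varphi^*:H^{d+1}_c(O)\to H^{d+1}_c(O')$ commutes with extension by zero from $O_0$.

For open $X\subset\R^n$, Poincar\'e duality identifies $H^{d+1}_c(X)$ with $H_q(X)$, and extension by zero with the map induced by inclusion \cite[Chapter 20]{May}. Hence $H_q(O_0)\to H_q(O')$ factors through $H_q(O_0)\to H_q(O)$. A cycle in $U\bs(\Omega\cup E)\subset O_0$ that bounds in $U\bs\varphi(F)$ therefore bounds in $U\bs F$, and so in $U\bs E$.
\end{proof}

\subsection{Regularity of minimal sets}

A relatively closed subset $A$ of a ball $\Omega$, with locally finite measure, is \emph{Almgren minimal} in $\Omega$ if $\Hd(A\cap S)\le\Hd(\varphi(A\cap S))$ for every Lipschitz deformation $\varphi$ in $\Omega$, where $S=\{x:\varphi(x)\ne x\}$.

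\begin{thm}[{\cite[Proposition 4.1]{DS}}]\label{ahlfors}
There is $C=C(n,d)$ such that, if $A$ is reduced and Almgren minimal in $\Omega$, $x\in A$ and $B(x,2r)\subset\Omega$, then $C^{-1}r^d\le\Hd(A\cap B(x,r))\le Cr^d$.
\end{thm}

\begin{thm}[{\cite[Theorem 3.4]{D03}}]\label{lsc}
If reduced Almgren minimal sets $A_k$ in $\Omega$ converge to $A$, then $\Hd(A\cap V)\le\liminf_k\Hd(A_k\cap V)$ for every open $V\subset\Omega$.
\end{thm}

If $E$ is $G$-topologically minimal in $U$, then $E\cap\Omega$ is Almgren minimal in every ball $\Omega\Subset U$. Indeed, Proposition \ref{deform} with $F=E$ gives
\[
\Hd(E\cap\Omega)\le\Hd(\varphi(E)\cap\Omega)\le\Hd(E\cap\Omega\bs S)+\Hd(\varphi(E\cap S)).
\]
So both theorems apply, in such balls, to reduced $G$-topological minimal sets.

\subsection{Collapsing a neighbourhood of a null set}

\begin{lem}\label{collapse}
Let $K\subset\R^n$ be compact with $\Hd(K)=0$. Let $\delta>0$, let $W=\{x:\dist(x,K)\le2\delta\}$, and let $\mu$ be a finite Borel measure on $W$. Then there are a compact neighbourhood $N\subset W$ of $K$, a continuous map $\varphi:\R^n\to\R^n$, and a bounded upper semicontinuous function $w\ge0$ on $\R^n$ such that:
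\begin{itemize}
\item[$1^\circ$] $|\varphi(x)-x|\le\sqrt n\,\delta$ for all $x$, and outside $W$ we have $\varphi(x)=x$ and $w(x)=0$;
\item[$2^\circ$] $\Hd(\varphi(N))=0$;
\item[$3^\circ$] $\Hd(\varphi(A))\le\Hd(A)+\int_Aw\,d\Hd$ for every Borel set $A$;
\item[$4^\circ$] $\int w\,d\mu\le C_0\,\mu(W)$, where $C_0=2^{n+1}(2\sqrt n)^d$.
\end{itemize}
\end{lem}

\begin{proof}
We may assume that $K\ne\emptyset$ and, by scaling, that $\delta=1$. Cover $K$ by the interiors of finitely many closed axis-parallel cubes that meet $K$, with sides $r_j\le1/\sqrt n$ such that $\binom nd\sum_j(2r_j)^d<\frac12$. Let $N$ be the union of these cubes. Fix an integer $M\ge\max_j1/r_j$, and define a continuous staircase function $s:\R\to\R$ by
\[
s(m+t)=m+\min(Mt,1)\qquad(m\in\Z,\ 0\le t\le1).
\]
It has slope $M$ on $R=\Z+[0,1/M]$, takes integer values outside $R$, and satisfies $|s(t)-t|\le1$ for all $t$.

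\smallskip
\emph{Choice of a translation.} Take $a\in[0,1]^n$ uniformly at random, and let $\nu(x)$ be the number of indices $i$ with $x_i\in a_i+R$. The projection of the $j$-th cube on the $i$-th axis meets $a_i+R$ with probability at most $r_j+1/M\le2r_j$, independently for different $i$. So the probability that $\nu\ge d$ somewhere on $N$ is at most $\binom nd\sum_j(2r_j)^d<\frac12$.

For fixed $x$, the mean of $M^{\nu(x)}$ is $(2-1/M)^n\le2^n$. By Fubini's theorem and Markov's inequality, the probability that $\int_WM^\nu d\mu>2^{n+1}\mu(W)$ is at most $\frac12$. We can therefore fix $a$ so that
\begin{equation}\label{good}
\nu\le d-1\ \text{ on }N,\qquad\int_WM^\nu\,d\mu\le2^{n+1}\mu(W).
\end{equation}

\emph{The map.} Since $N$ lies within distance $1$ of $K$, there is a $1$-Lipschitz function $\chi:\R^n\to[0,1]$ equal to $1$ on $N$ and to $0$ outside $W$. Put
\[
\sigma(x)=\big(a_i+s(x_i-a_i)\big)_{i=1}^n,\qquad\varphi=(1-\chi)\,\mathrm{id}+\chi\sigma,\qquad w=(2\sqrt n)^dM^\nu\mathbf 1_W.
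\]
The function $w$ is upper semicontinuous because $R$ and $W$ are closed. Property $1^\circ$ is clear, and $4^\circ$ follows from \eqref{good}. If $x\in N$, then $\varphi(x)-a=\sigma(x)-a$ has at least $n-d+1$ integer coordinates, by \eqref{good}. So $\varphi(N)$ lies in countably many $(d-1)$-planes, which gives $2^\circ$.

\smallskip
\emph{Proof of $3^\circ$.} Divide the $i$-th axis into the components of $a_i+R$ and of its complement. The products of these intervals partition $\R^n$ into countably many boxes. On each box $\nu$ is constant; $\nu$ of the coordinates $\sigma_i$ are affine in $x_i$ with slope $M$, and the others are constant.

Let $Z$ be a subset of a box, with diameter $\rho$. Divide the range on $Z$ of each of these $\nu$ variables into $M$ equal parts. This cuts $Z$ into at most $M^\nu$ pieces, on each of which every $\sigma_i$ varies by at most $\rho$. For $x,y$ in the same piece,
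\begin{align*}
|\varphi(x)-\varphi(y)|&\le(1-\chi(x))|x-y|+\chi(x)|\sigma(x)-\sigma(y)|\\
&\qquad+|\chi(x)-\chi(y)|\,|\sigma(y)-y|\ \le\ 2\sqrt n\,\rho.
\end{align*}
Thus $\varphi(Z)$ is covered by $M^\nu$ sets of diameter at most $2\sqrt n\,\rho$. By the definition of Hausdorff measure, $\Hd(\varphi(A))\le(2\sqrt n)^dM^\nu\Hd(A)$ whenever $A$ lies in the box. For a general Borel set $A$, summing over the boxes gives $\Hd(\varphi(A\cap W))\le\int_Aw\,d\Hd$. Since $\varphi$ fixes $A\bs W$, this proves $3^\circ$.
\end{proof}

\section{The construction of competitors}\label{constr}

\begin{thm}[{\cite[Theorem 3.1]{L14}}]\label{main}
Let $1\le d<n$, let $U\subset\R^n$ be open, and let the abelian group $G$ be finitely generated. Suppose that the sets $E_k$ are reduced and $G$-topologically minimal of dimension $d$ in $U$, and that they converge to $E$. Then $E$ is reduced and $G$-topologically minimal of dimension $d$ in $U$.
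\end{thm}

\begin{proof}
By Theorem \ref{ahlfors}, the measures $\mu_k=\Hd|_{E_k}$ are uniformly bounded on each compact subset of $U$. After passing to a subsequence, they converge weakly to a Radon measure $\mu$ on $U$. Let $L$ be a compact subset of a ball $\Omega\Subset U$, and let $L_t$ be its open $t$-neighbourhood. For small $t$, Theorem \ref{lsc} gives $\Hd(E\cap L)\le\liminf_k\mu_k(L_t)\le\mu(\overline{L_t})$. Letting $t\to0$, we get $\Hd(E\cap L)\le\mu(L)$. So $\Hd|_E$ is locally finite and, by inner regularity,
\begin{equation}\label{lower}
\Hd|_E\le\mu.
\end{equation}

Let $F$ be a competitor for $E$ in a ball $B\Subset U$. Let $D$ be any ball with $B\Subset D\Subset U$ and $\mu(\partial D)=0$; for a given centre, the last condition excludes only countably many radii. We shall prove that
\begin{equation}\label{key}
\mu(D)\le\Hd(F\cap D).
\end{equation}

This implies the theorem. With \eqref{lower} it gives $\Hd(E\cap D)\le\Hd(F\cap D)$, so $E$ is minimal. To see that $E$ is reduced, let $x\in E$, and take $F=E$ and $D=B(x,r)$, with $r$ small and $\mu(\partial D)=0$. For large $k$, $D$ contains a ball of radius $r/2$ centred on $E_k$. So \eqref{key} and Theorem \ref{ahlfors} give
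\[
\Hd(E\cap D)\ge\mu(D)=\lim_k\mu_k(D)\ge C^{-1}(r/2)^d>0.
\]

We turn to \eqref{key}. Fix a ball $\Omega$ with $D\Subset\Omega\Subset U$, and put $K=E\cap\partial D=F\cap\partial D$. By \eqref{lower}, $\Hd(K)=\mu(K)=0$. Let $\delta>0$ be so small that $W=\{x:\dist(x,K)\le2\delta\}$ misses $B$, and that the closed $(2+\sqrt n)\delta$-neighbourhood $Q$ of $D$ lies in $\Omega$. Apply Lemma \ref{collapse} to $K$, $\delta$ and $\mu|_W$ to obtain $N$, $\varphi$ and $w$. By $1^\circ$, $\varphi$ maps $Q$ into itself and is the identity outside $Q$, so it is a deformation in $\Omega$. Set
\begin{equation}\label{Fk}
F_k=(F\cap D)\cup N\cup(E_k\bs D).
\end{equation}

For large $k$, $F_k$ is a competitor for $E_k$ in $\Omega$; this is Lemma \ref{comp}, proved in the next section. By Proposition \ref{deform}, so is $\varphi(F_k)$. The minimality of $E_k$, followed by $2^\circ$ and $3^\circ$, gives
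\begin{align*}
\mu_k(\Omega)&\le\Hd(\varphi(F\cap D))+\Hd(\varphi(N))+\Hd(\varphi(E_k\cap\Omega\bs D))\\
&\le\Hd(F\cap D)+\int_Fw\,d\Hd+\mu_k(\Omega\bs D)+\int w\,d\mu_k.
\end{align*}
Since $F\cap W=E\cap W$, we have $\int_Fw\,d\Hd\le\int w\,d\mu$ by \eqref{lower}. Subtracting the finite quantity $\mu_k(\Omega\bs D)$, we obtain
\[
\mu_k(D)\le\Hd(F\cap D)+\int w\,d\mu+\int w\,d\mu_k.
\]
The function $w$ does not depend on $k$. It is bounded, upper semicontinuous and compactly supported in $U$, so $\limsup_k\int w\,d\mu_k\le\int w\,d\mu$. Letting $k\to\infty$ and using $4^\circ$, we find
\[
\mu(D)\le\Hd(F\cap D)+2C_0\,\mu(W).
\]
As $\delta\to0$, $\mu(W)$ tends to $\mu(K)=0$, and \eqref{key} follows.
\end{proof}

\section{The glued set $F_k$ is a competitor for $E_k$}\label{glue}

We keep the notation of Section \ref{constr}. All we use about $N$ is that it is a compact neighbourhood of $K=E\cap\partial D$, contained in $\Omega$ and independent of $k$.

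\begin{lem}\label{comp}
For all large $k$, the set $F_k$ of \eqref{Fk} is a competitor for $E_k$ in $\Omega$.
\end{lem}

\begin{proof}
The set $F_k$ is closed because $F\cap\partial D\subset N$, and it agrees with $E_k$ outside $\Omega$.

The compact set $\partial D\bs N^\circ$ lies in the open set $U\bs(E\cup\overline B)$. Choose a finite union $P\subset U\bs(E\cup\overline B)$ of closed cubes of one grid such that $\partial D\bs N^\circ\subset P^\circ$. Note that $P$ also misses $F$.

Since $G$ is finitely generated, so is $H_q(P)$, and hence so is the kernel of $H_q(P)\to H_q(U\bs E)$. Take finitely many cycles in $P$ that generate this kernel, and write each of them as the boundary of a chain in $U\bs E$. Let $L$ be the union of $P$ and the supports of these chains. Then
\begin{equation}\label{fill}
\text{every $q$-cycle in $P$ that bounds in $U\bs E$ bounds in $L$.}
\end{equation}
As $L$ is a compact subset of $U\bs E$, it misses $E_k$ for all large $k$. Fix such a $k$.

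Let $\gamma$ be a $q$-cycle in $U\bs(\Omega\cup E_k)$, and suppose that $\gamma=\partial\Gamma$ for a chain $\Gamma$ in $U\bs F_k$. We must show that $\gamma$ bounds in $U\bs E_k$. The chain $\Gamma$ can meet $\partial D$ only in the compact subset $\partial D\bs N^\circ$ of $P^\circ$. After repeated barycentric subdivision, which does not change the class of $\gamma$ in $U\bs E_k$, we may therefore assume that every simplex of $\Gamma$ that meets $\partial D$ lies in $P$.

Write $\Gamma=\Gamma_1+\Gamma_2$, where $\Gamma_1$ collects the terms whose simplices meet $\overline D$. Simplices are connected, so each simplex of $\Gamma_1$ lies in $P$ or in $D\bs F_k\subset D\bs F$. Thus $\Gamma_1$ is a chain in $U\bs F$. The chain $\Gamma_2$ lies in $U\bs(\overline D\cup F_k)\subset U\bs E_k$. Consider the cycle
\[
z=\partial\Gamma_1=\gamma-\partial\Gamma_2.
\]
By the first expression each simplex of $z$ lies in $P$ or in $D$, and by the second it misses $D$. So $z$ is a cycle in $P\subset U\bs(B\cup E)$, and it bounds in $U\bs F$. Since $F$ is a competitor for $E$ in $B$, $z$ bounds in $U\bs E$. By \eqref{fill}, it bounds in $L\subset U\bs E_k$. Hence $\gamma=z+\partial\Gamma_2$ bounds in $U\bs E_k$.
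\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Applications of the proof}

\subsection{Blow-up limits}

The proof also allows each $E_k$ to be closed and minimal only in an open set $U_k\subset U$, provided that every compact subset of $U$ lies in $U_k$ for large $k$. The measure estimates take place in fixed compact subsets of $U$. In Lemma \ref{comp} one takes $k$ so large that $\overline\Omega\cup L\subset U_k$; if $\Gamma$ lies in $U_k$, so does the chain with boundary $\gamma$ that the proof produces. With $U=\R^n$ we recover \cite[Corollary 5.1]{L14}.

\begin{cor}
If $G$ is finitely generated, every blow-up limit of a reduced $G$-topological minimal set at one of its points is a $G$-topological minimal cone in $\R^n$.
\end{cor}

\begin{proof}
The rescaled domains eventually contain any given compact set, so the limit is minimal by the remark above. It is a cone by \cite[Proposition 7.31]{D09}, which says that blow-up limits of reduced Almgren minimal sets are cones.
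\end{proof}

\subsection{Other coefficient groups}

Finite generation was used only to find a compact set $L$, with $P\subset L\subset U\bs E$, that satisfies \eqref{fill}. If $G$ is torsion free, then $H_q(\,\cdot\,;G)=H_q(\,\cdot\,;\Z)\otimes G$ naturally, and tensoring with $G$ preserves kernels. So the set $L$ found for $\Z$ works for $G$. Likewise, a set $L$ that works for one group works for any direct sum of copies of that group. Theorem \ref{main} therefore also holds for every torsion-free abelian group, and for the additive group of every field. We make no claim for arbitrary $G$.

\end{document}
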